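\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}

\DeclareMathOperator{\Map}{Map^\mathit{c}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\zig}{\addtocounter{Lem}{1}\tag{\theLem}}

\begin{document}
\title[Morava modules and Tate vanishing]{Recovering a $K(n)$-local spectrum
from its Morava module by Tate vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$ and a height $n \geq 1$. Davis and Torii proved that, for every
spectrum $X$, the continuous homotopy fixed points of the extended Morava
stabilizer group acting on $L_{K(n)}(E_n \wedge X)$ are $L_{K(n)}(X)$. We give a
short proof that does not appeal to the convergence of Adams resolutions, to
Galois theory, or to the case of finite $X$. Tate vanishing shows that any
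failure of the theorem is measured by a homology theory in $X$. Morava's
calculation of the co-operations of $E_n$ shows that this theory vanishes on
$E_n$, and this forces it to be zero. We also recover the comparison between the
Adams and descent spectral sequences.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Davis and Torii \cite{DT},
which reconstructs the $K(n)$-localization of a spectrum from a continuous action
of the Morava stabilizer group.

To state it, fix a prime $p$ and an integer $n \geq 1$. Write $K(n)$ for Morava
$K$-theory, $E_n$ for the Lubin-Tate spectrum of the Honda formal group over
$\mathbb{F}_{p^n}$, and
\[G_n = S_n \rtimes \mathrm{Gal}(\mathbb{F}_{p^n}/\mathbb{F}_p)\]
for the extended Morava stabilizer group, which acts on $E_n$ by maps of
commutative ring spectra. Following \cite{DT}, we call $L_{K(n)}(E_n \wedge X)$
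the \emph{Morava module} of the spectrum $X$. The group $G_n$ acts on it through
the factor $E_n$.

Devinatz and Hopkins \cite{DH} constructed spectra $E_n^{dhN}$ that play the role
of homotopy fixed points for the closed subgroups $N$ of $G_n$. Davis
\cite{Davis} used these to make the action on every Morava module continuous and
to define its homotopy fixed points. For finite $X$, Behrens and Davis \cite{BD}
identified the result with $L_{K(n)}(X)$. Davis and Torii then removed the
finiteness hypothesis.

\begin{Thm}[Davis-Torii]\label{main}
For every spectrum $X$, there is a natural equivalence
\[L_{K(n)}(X) \simeq (L_{K(n)}(E_n \wedge X))^{hG_n}.\]
\end{Thm}

All of our smash products, wedges and limits are derived. In \cite{DT}, $X$ is an
$S$-cofibrant symmetric spectrum, which ensures that the point-set smash product
with $X$ is the derived one. Thus Theorem \ref{main} is exactly their statement.

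The proof in \cite{DT} uses the theory of profinite Galois extensions to identify
the cosimplicial spectrum defining the homotopy fixed points with a $K(n)$-local
$E_n$-Adams resolution. It then quotes the convergence of such resolutions
\cite[Corollary A.8]{DH}, which rests on the Hopkins-Ravenel nilpotence results
\cite[Chapter 8]{Ravenel}. Later accounts of profinite descent, such as
\cite{LZ,Mor}, build on the same input, in the form of Mathew's statement that
$L_{K(n)}(S^0) \to E_n$ is descendable \cite{Mathew}. The argument closest to
ours is that of Barthel, Beaudry, Goerss and Stojanoska \cite[end of
Section 2]{BBGS}, which follows \cite[Section 5]{DH}. They move a smash factor
inside the homotopy fixed points, and then compute $E_n$-homology with a
collapsing spectral sequence. The first step is the hard one. They obtain it from
Jeff Smith's finite complex, a cohomological vanishing theorem for that complex,
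and the results of \cite{DH} on horizontal vanishing lines.

We keep this two-step plan, but observe that the first step has a short proof
that has nothing to do with $E_n$. Choose an open normal subgroup $U$ of $G_n$ of
finite cohomological dimension. Homotopy fixed points for $U$ commute with
wedges, by an argument that goes back to Thomason \cite{Thomason} (see
\cite[Section 4]{CMhyper} for a modern treatment). Homotopy fixed points for the
finite group $G_n/U$ agree $K(n)$-locally with homotopy orbits, so they commute
with wedges too. The theorem then reduces to the single case $X = E_n$, where it
can be read off from homotopy groups. No resolutions are compared, no nilpotence
statement is quoted, and the case $X = S^0$ is proved rather than assumed.

The input that makes this possible is $K(n)$-local Tate vanishing for finite
groups, due to Greenlees, Hovey and Sadofsky \cite{GS,HSa}. Clausen and Mathew
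\cite{CM} deduce it in a few pages from the Kahn-Priddy theorem and the
Bousfield-Kuhn functor. We take from the literature the construction of the
continuous action, without which Theorem \ref{main} cannot be stated. That
construction uses the work of Hopkins and Ravenel, and we do not claim to reprove
their theorem.

The proof of Theorem \ref{main} occupies Section \ref{proof}. For completeness,
Section \ref{last} treats the companion result of \cite{DT}. The argument there
is the standard one, and Section \ref{proof} does not depend on it.

\begin{Thm}[Davis-Torii]\label{ss}
For every spectrum $X$, the $K(n)$-local $E_n$-Adams spectral sequence for
$\pi_\ast(L_{K(n)}(X))$ and the descent spectral sequence for
$\pi_\ast((L_{K(n)}(E_n \wedge X))^{hG_n})$ are isomorphic, starting with their
$E_2$-terms.
\end{Thm}

\section{The proof of Theorem \ref{main}}\label{proof}

We abbreviate $K(n)$ to $K$ and $E_n$ to $E$. The spectra called $X$, $Z$, $M$
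and $M_i$ always have trivial action. We first recall the definitions and state
the results that we use.

\smallskip
\noindent\textbf{(A) The continuous action.}
There is a tower $M_0 \leftarrow M_1 \leftarrow \cdots$ of finite spectra of type
$n$ such that, for every spectrum $Z$, the spectra $E \wedge M_i \wedge Z$ are
$K$-local and, naturally in $Z$,
\begin{equation}\label{moore}\zig
L_K(Z) \simeq \holim_i L_K(M_i \wedge Z)
\end{equation}
\cite[Lemma 7.2, Proposition 7.10]{HSt}. Let $F = \colim_N E^{dhN}$, where $N$
runs over the open normal subgroups of $G_n$. This is a discrete $G_n$-spectrum
and a commutative ring spectrum on which $G_n$ acts by ring maps. The equivariant
ring map $F \to E$ induces equivalences $F \wedge M_i \simeq E \wedge M_i$
\cite[Section 6]{Davis}. By definition \cite[Sections 8, 9]{Davis},
\begin{equation}\label{def}\zig
(L_K(E \wedge X))^{hG_n} = \holim_i \, (F \wedge M_i \wedge X)^{hG_n}.
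\end{equation}

\smallskip
\noindent\textbf{(B) Discrete $G$-spectra.}
For a profinite set $T = \lim_j T_j$ and a spectrum $W$, put
\begin{equation}\label{maps}\zig
\Map(T,W) = \colim_j \textstyle\prod_{T_j} W \simeq W \wedge \Map(T,S^0).
\end{equation}
Let $G$ be a profinite group of finite virtual cohomological dimension. The group
$G_n$ is an example, being compact $p$-adic analytic \cite[Section 2]{Davis}. The
functor $(-)^{hG}$ on discrete $G$-spectra is the derived right adjoint of the
trivial action functor. There is a natural equivalence
$W^{hG} \simeq \holim_\Delta \Map(G^\bullet,W)$ \cite[Theorem 3.2.1]{BD}, and
hence a conditionally convergent descent spectral sequence
\[H^s_c(G;\pi_t(W)) \Longrightarrow \pi_{t-s}(W^{hG}).\]
If $U$ is an open normal subgroup, then $G/U$ acts on $W^{hU}$, and
$W^{hG} \simeq (W^{hU})^{h(G/U)}$, naturally in $W$ \cite[Section 3.3]{BD}.

\smallskip
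\noindent\textbf{(C) Tate vanishing.}
If a finite group $Q$ acts on a $K$-local spectrum $W$, then the natural norm map
$W_{hQ} \to W^{hQ}$ is a $K$-equivalence \cite{GS,HSa,CM}.

\smallskip
\noindent\textbf{(D) Morava's calculation.}
Let $\mu$ be the multiplication of $E$, and let $M$ be one of the $M_i$. The map
\[\psi \colon \pi_\ast(E \wedge E \wedge M) \to \Map(G_n,\pi_\ast(E \wedge M)),
\qquad \psi(x)(g) = (\mu \wedge 1)(g \wedge 1 \wedge 1)x,\]
is an isomorphism onto the locally constant functions. See \cite[Section 2]{DH}
or \cite[Section 2]{BBGS}; the conventions there differ from ours by inverting
$g$ or by exchanging the two copies of $E$.

\smallskip
For a discrete $G$-spectrum $Y$ and a spectrum $Z$, the counit $Y^{hG} \to Y$
smashed with $Z$ is adjoint to a natural map
\[\alpha_Z \colon Y^{hG} \wedge Z \to (Y \wedge Z)^{hG}.\]

\begin{Lem}\label{pull}
Let $G$ be a profinite group of finite virtual cohomological dimension. Let $Y$
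be a discrete $G$-spectrum such that $Y \wedge Z$ is $K$-local for all spectra
$Z$. Then, for all $Z$, the spectrum $(Y \wedge Z)^{hG}$ is $K$-local and
$\alpha_Z$ is a $K$-equivalence.
\end{Lem}

\begin{proof}
Choose an open normal subgroup $U$ of finite cohomological dimension $d$, and let
$Q = G/U$. By (B), $(Y \wedge Z)^{hU}$ is a homotopy limit of the $K$-local
spectra $Y \wedge Z \wedge \Map(U^k,S^0)$, so it is $K$-local. The same holds for
$G$ in place of $U$. By (C) and (B), the norm is therefore a natural
$K$-equivalence
\begin{equation}\label{norm}\zig
\bigl((Y \wedge Z)^{hU}\bigr)_{hQ} \longrightarrow
\bigl((Y \wedge Z)^{hU}\bigr)^{hQ} \simeq (Y \wedge Z)^{hG}.
\end{equation}

The functor $(-)^{hU}$ preserves wedges. Indeed, the descent spectral sequence of
any discrete $U$-spectrum lies in the strip $0 \leq s \leq d$, so it converges
strongly, with a filtration of length at most $d+1$. Given a family $\{W_a\}$,
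the direct sum of their spectral sequences thus converges strongly to
$\pi_\ast(\bigvee_a W_a^{hU})$. Since $H^\ast_c(U;-)$ commutes with direct sums,
this sum maps isomorphically, from $E_2$ on, to the spectral sequence for
$\bigvee_a W_a$. Hence $\bigvee_a W_a^{hU} \to (\bigvee_a W_a)^{hU}$ is an
equivalence.

Homotopy orbits also preserve wedges. So, by (\ref{norm}), the functor
$Z \mapsto K_\ast((Y \wedge Z)^{hG})$ takes wedges to direct sums. It takes
cofiber sequences to long exact sequences, and is therefore a homology theory.
Now $K_\ast(\alpha_Z)$ is a map of homology theories that is an isomorphism for
$Z = S^0$, so it is an isomorphism for all $Z$.
\end{proof}

Fix $M = M_i$. The unit $S^0 \to F$ is equivariant, so for each spectrum $Z$ the
map $M \wedge Z \to F \wedge M \wedge Z$ has an adjoint
\[\eta_Z \colon M \wedge Z \to (F \wedge M \wedge Z)^{hG_n}.\]
Write $\underline{E}$ for the spectrum $E$ with the trivial action.

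\begin{Lem}\label{test}
The map $\eta_{\underline{E}}$ is an equivalence.
\end{Lem}

\begin{proof}
Let $W = F \wedge M \wedge \underline{E}$ and $A = \pi_\ast(E \wedge M)$. By (A)
and (D),
\[\pi_\ast(W) \cong \pi_\ast(E \wedge \underline{E} \wedge M) \cong \Map(G_n,A).\]
The formula for $\psi$ shows that $h \in G_n$ acts by $(hf)(g) = f(gh)$. This
module is coinduced, so its higher continuous cohomology vanishes, and its
invariants are the constant functions. The descent spectral sequence collapses,
and $W^{hG_n} \to W$ identifies $\pi_\ast(W^{hG_n})$ with the constant functions.
Since each $g \in G_n$ fixes the unit of $E$, the map $\eta_{\underline{E}}$
sends $a \in A$ to the constant function with value $a$. So it is an isomorphism
on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (A), Lemma \ref{pull} applies to $Y = F \wedge M$. Let $C$ be the cofiber of
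$\eta_{S^0} \colon M \to Y^{hG_n}$. By adjunction, $\eta_Z$ is the composite
\[M \wedge Z \xrightarrow{\ \eta_{S^0} \wedge 1\ } Y^{hG_n} \wedge Z
\xrightarrow{\ \alpha_Z\ } (Y \wedge Z)^{hG_n}.\]
Thus $\eta_Z$ is a $K$-equivalence if and only if $K_\ast(C \wedge Z) = 0$. In
particular, Lemma \ref{test} gives $K_\ast(C \wedge E) = 0$. But $K \wedge C$ is
a wedge of suspensions of $K$, and $K_\ast(E) \neq 0$, so $K \wedge C$ is
contractible. Hence $\eta_X$ is a $K$-equivalence for every $X$.

The target of $\eta_X$ is $K$-local, and $\eta_X$ is natural in $M_i$ and $X$. We
obtain an equivalence of towers
$L_K(M_i \wedge X) \simeq (F \wedge M_i \wedge X)^{hG_n}$. By (\ref{moore}) and
(\ref{def}),
\[L_K(X) \simeq \holim_i L_K(M_i \wedge X)
\simeq \holim_i \, (F \wedge M_i \wedge X)^{hG_n}
= (L_K(E \wedge X))^{hG_n}. \qedhere\]
\end{proof}

\section{The proof of Theorem \ref{ss}}\label{last}

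From $E_2$ on, the two spectral sequences are the homotopy spectral sequences of
the cosimplicial spectra
\[L_K(E^{\wedge(\bullet+1)} \wedge X) \qquad \text{and} \qquad
D^\bullet = \holim_i \Map(G_n^\bullet, F \wedge M_i \wedge X).\]
For the first, including the strong convergence recalled in \cite{DT}, see
\cite[Appendix A]{DH}. For the second, see \cite[Section 4.6]{BD}. It suffices to
show that these cosimplicial spectra are equivalent.

The cosimplicial commutative ring spectrum $\Map(G_n^\bullet,F)$ has $F$ in
codegree zero. The smash product is the coproduct of commutative ring spectra, so
the identity of $F$ extends to a cosimplicial map
$\theta \colon F^{\wedge(\bullet+1)} \to \Map(G_n^\bullet,F)$. In homogeneous
coordinates $(g_0,\dots,g_k)$, normalized by $g_k = 1$, the map $\theta^k$ acts
by $g_j$ on the $j$th smash factor and then multiplies.

On homotopy groups, $\theta^1 \wedge M_0$ is the isomorphism $\psi$ of (D). Since
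$K_\ast(M_0) \neq 0$, the map $\theta^1$ is a $K$-equivalence. For the same
reason, so is $F \to E$. For $k > 1$, the map $\theta^k$ is the composite
\[F \wedge F^{\wedge k} \xrightarrow{1 \wedge \theta^{k-1}}
F \wedge \Map(G_n^{k-1},F) \simeq \Map(G_n^{k-1},F \wedge F)
\xrightarrow{\ \theta^1_\ast\ } \Map(G_n^k,F).\]
By (\ref{maps}) and induction, every $\theta^k$ is a $K$-equivalence. Therefore
\[L_K(E^{\wedge(\bullet+1)} \wedge X)
\simeq L_K(F^{\wedge(\bullet+1)} \wedge X)
\simeq L_K(\Map(G_n^\bullet,F) \wedge X) \simeq D^\bullet.\]
The last equivalence follows from (\ref{moore}) and (\ref{maps}), because each
$\Map(G_n^k,F \wedge M_i \wedge X)$ is $K$-local by (A). This proves Theorem
\ref{ss}.

Taking homotopy limits and applying Theorem \ref{main} gives
\[\holim_\Delta L_K(E^{\wedge(\bullet+1)} \wedge X) \simeq L_K(X).\]
So the convergence of the Adams resolution, which is the main input in \cite{DT},
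appears here as a consequence.

\end{document}
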